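\documentclass[english]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A Simple Deterministic Protocol for Synchronizing from Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Node $A$ holds a uniformly random binary file $X$ of length $n$, and node $B$
holds what remains of $X$ after each bit is deleted independently with a small
probability $\beta$. Tabatabaei Yazdi and Dolecek proved that a deterministic
polynomial-time two-way protocol can restore $X$ at node $B$ with
$O(n\beta\log\frac1\beta)$ transmitted bits and exponentially small error. We
give a short, self-contained proof of their theorem. Node $B$ guesses $X$
greedily, and one walk on a binary tree finds and repairs the mistakes of the
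guess from left to right. No pivot matching, deletion-correcting code or outer
code is needed. The communication bound holds for every input, the error bound
holds for the whole file, and the running time is $O(n^2\beta\log\frac1\beta)$.
\end{abstract}

\section{Introduction}
Suppose that node $A$ stores a file $X$, and that node $B$ stores a copy $Y$
from which some bits have disappeared, for example
\begin{align*}
X&=1\underset{D}{0}0110\underset{D}{1}001,\\
Y&=10110001,
\end{align*}
where $D$ marks the lost bits. Neither node knows where the losses occurred.
The nodes wish to \emph{synchronize}, that is, to restore $X$ at node $B$ with
little communication and computation. This is a basic model for updating
backups and replicated data. When a fixed fraction of the bits is lost at
random, the optimal order of communication is known to be efficiently
achievable \cite{YD}. We ask the following question:
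\begin{itemize}
\item How little machinery does it take to prove this?
\end{itemize}

Our answer starts from an observation. Let node $B$ predict $X$ one bit at a
time, always proposing the first unused bit of $Y$, and using that bit up only
when the prediction is right. If node $B$ is corrected after every mistake,
then it makes no more mistakes than there are deletions. In the example it errs
only at positions $3$ and $7$. Hence the nodes never have to locate the
deletions. It is enough that they can find the first place where two strings
differ.

\subsection{Previous Work}
Levenshtein \cite{Lev} showed how to recover from one deletion. The results of
Orlitsky \cite{Orl} give $O(d\log\frac nd)$ transmitted bits\footnote{Logarithms
are binary.} for $d$ edits in a file of length $n$, but without an efficient
algorithm. Venkataramanan \emph{et al.} \cite{VZR} gave an efficient
interactive protocol with $O(d\log n)$ bits. Recent explicit codes such as
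\cite{GSY} run in polynomial time when $d$ is a constant.

For a uniform file and deletion rate $\beta$, Ma \emph{et al.} \cite{MRT}
showed that $n(\beta\log\frac1\beta+O(\beta))$ bits are necessary. Tabatabaei
Yazdi and Dolecek \cite{YD} reached this order with a deterministic protocol
that sends at most $109n\beta\log\frac1\beta$ bits on average and runs in time
$O(n^4\beta^6)$. Their protocol locates short pivot strings through a matching
graph, applies \cite{VZR} between the pivots, and removes the remaining errors
with an LDPC code. Ni \emph{et al.} \cite{NTGD} kept these three modules and
lowered the constant to $28.5$ with multi-deletion codes and a finer analysis.

For worst-case edits, Haeupler \cite{Hae} gave a randomized one-message
protocol with $O(d\log\frac nd)$ bits, stated with inverse-polynomial error.
It recovers block hashes level by level from substring matchings. The
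deterministic protocols of Haeupler \cite{Hae} and Cheng \emph{et al.}
\cite{CJLW} use $O(d\log^2\frac nd)$ bits.

\subsection{Our Contribution}
We reprove the main theorem of \cite{YD}, including polynomial running time,
from three short lemmas and a union bound. The only outside result that we use
is the Chernoff bound for the number of deletions.

The ingredients are known ideas, and our contribution is to show that together
they replace all three modules of \cite{YD}. Greedy matching underlies the
classical count of supersequences \cite{CS}, and it was used in \cite{MRT2} to
compress $X$ when the encoder also knows $Y$. Repeatedly repairing a first
disagreement is a method from protocol compression \cite{BBCR}. Tree search
with backtracking is due to Feige \emph{et al.} \cite{FRPU}. Nisan \cite{Nis}
applied it to comparing strings, and Harms and Riazanov \cite{HR} extended it
to arbitrary equality queries. Our fingerprints are the shift-register
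parities of \cite{AGHP,Kra}, except that we do not require an irreducible
feedback polynomial. Small-bias hashing also appears in \cite{Hae}. Using part
of a random input in place of coins is an idea of Goldreich and Wigderson
\cite{GW}.

Section \ref{sec:main} states the theorem, gives the protocol, and reduces the
theorem to a statement about two fixed strings. Section \ref{sec:proof} proves
that statement. Section \ref{sec:impl} bounds the running time, and Section
\ref{sec:concl} concludes.

\section{Problem Setting and the Main Result}\label{sec:main}
\subsection{Preliminaries}
We write $|Z|$ for the length of a binary string $Z$, $Z(i)$ for its $i$th bit,
and $Z(i,j)$ for $Z(i),\dots,Z(j)$, which is empty if $j<i$. A comma denotes
concatenation. The set $\{a+1,\dots,b\}$ is written $(a,b]$.

The file $X$ is uniform on $\{0,1\}^n$. The deletion pattern $D\in\{0,1\}^n$ is
independent of $X$ and has i.i.d.\ entries that equal $1$ with probability
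$\beta$. The file $Y$ consists of the bits $X(i)$ with $D(i)=0$, in order. Both
nodes know $n$ and $\beta$, and they communicate over a noiseless two-way
channel. As in \cite{YD}, we assume that $\beta$ is below an absolute constant
and that $n$ is sufficiently large in terms of $\beta$. The constant in
$2^{-\Omega(n)}$ may depend on $\beta$.

\subsection{The Main Result}
\begin{thm}\label{thm:main}
There is an explicit deterministic protocol that, on every input, transmits
fewer than $109n\beta\log\frac1\beta$ bits, runs in time
$O(n^2\beta\log\frac1\beta)$, and produces a string $\hat X$ at node $B$, such
that
\[
\Pr\{\hat X\neq X\}\le 2^{-\Omega(n)}.
\]
In particular, $\Pr\{\hat X(i)\ne X(i)\}\le2^{-\Omega(n)}$ for every $i$.
\end{thm}
The probability is over $X$ and $D$ only. The nodes toss no coins.

\subsection{Synchronization Protocol}
Set
\[
d=\lceil1.01\beta n\rceil,\quad
W=\Big\lceil d\log\frac{16n}{d}\Big\rceil,\quad
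m=7W,
\]
and $\ell=n-2m$. For small $\beta$ and large $n$ we have
\begin{equation}\label{eq:W}
\beta n\le W\le1.02\,n\beta\log\tfrac1\beta ,
\end{equation}
and hence $2m\le n/2$. The protocol has three steps.

\emph{1) The seed.} Node $A$ sends $X(1,2m)$, which we call the \emph{seed}.
It remains to transfer $U=X(2m+1,n)$, a string of length $\ell$. Node $B$
discards the first $2m$ bits of $Y$ (all of $Y$, if it is shorter) and calls
the rest $V$.

Both nodes read the first half of the seed as the lower coefficients of a
monic polynomial $f\in\F[x]$ of degree $m$, and the second half as a vector
$s\in\F^m$. This defines a linear map $\lambda:\F[x]\to\F$ by
\[
\lambda(g)=\langle s,\;g\bmod f\rangle ,
\]
where the remainder is identified with its $m$ coefficients. For a string $u$,
let $g_u=\sum_i u(i)x^i$. The \emph{fingerprint} of $u$ in round $t\geq1$
consists of the seven bits
\[
\lambda(x^jg_u),\qquad 7(t-1)\le j<7t .
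\]

\emph{2) The guess.} Extend $V$ by infinitely many zeros. To \emph{scan} a
string $u$, place a cursor on the first bit of the extended $V$ and read $u$
from left to right. If $u(i)$ equals the bit under the cursor, advance the
cursor. Otherwise leave it in place and call $i$ a \emph{miss} of $u$. For
$|u|\le\ell$, let $G(u)$ be $u$ followed by the $\ell-|u|$ bits of the
extended $V$ that start at the final position of the cursor.

Node $B$ maintains a guess $Z$ for $U$. Initially $Z=G(\text{empty string})$.

\emph{3) The walk.} Consider the binary tree with root $(0,\ell]$ in which a
vertex $(a,b]$ with $b-a\ge2$ has children $(a,c]$ and $(c,b]$, where
$c=\lfloor(a+b)/2\rfloor$. Its leaves are the positions $1,\dots,\ell$. The
nodes share a \emph{pointer}, initially at the root. In each round
$t=1,\dots,4W$ they do the following.
\begin{itemize}
\item \emph{At a leaf $q$:} Node $A$ sends $U(q)$. If $Z(q)\ne U(q)$, node $B$
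replaces $Z$ by $G\big(Z(1,q-1),U(q)\big)$. In either case the pointer moves
up.
\item \emph{At an inner vertex $(a,b]$:} Node $A$ sends the fingerprints of
$U(1,a)$, $U(1,c)$ and $U(1,b)$. Node $B$ compares them, in this order, with
the fingerprints of $Z(1,a)$, $Z(1,c)$ and $Z(1,b)$. If the first mismatch is
at $c$, the pointer moves to the left child. If it is at $b$, the pointer moves
to the right child. If it is at $a$, or there is none, the pointer moves up.
Node $B$ announces the move with two bits.
\end{itemize}
Moving up from the root means staying there. After the last round, node $B$
outputs the seed followed by $Z$ as $\hat X$.

The performance of the walk is described by the next theorem, which we prove
in Section \ref{sec:proof}.

\begin{thm}\label{thm:walk}
Fix $U\in\{0,1\}^\ell$ and a subsequence $V$ of $U$ with $|V|\ge\ell-d$. If the
seed is uniform on $\{0,1\}^{2m}$, then the walk ends with $Z\ne U$ with
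probability at most $2^{-W/2}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The seed costs $14W$ bits, and each round costs at most $3\cdot7+2=23$ bits.
The total is at most $106W$, which is less than $109n\beta\log\frac1\beta$ by
\eqref{eq:W}. The running time is bounded in Section \ref{sec:impl}.

At most $2m$ bits of $Y$ come from the seed. They are at the start of $Y$, so
node $B$ discards all of them. Thus $V$ is a subsequence of $U$, and it is
determined by $U$ and $D$. Conditioned on $U$ and $D$, the seed is still
uniform. If at most $d$ bits are deleted, then $|V|\ge n-d-2m=\ell-d$, and
Theorem \ref{thm:walk} applies.

The Chernoff bound \cite[Thm.~4.4]{MU} states that a binomial variable with
mean $M$ is at least $(1+\varepsilon)M$ with probability at most
$e^{-\varepsilon^2M/3}$, for $0<\varepsilon\le1$. With $M=\beta n$ and
$\varepsilon=0.01$ we obtain
\[
\Pr\{\hat X\ne X\}\le e^{-\beta n/30000}+2^{-W/2}=2^{-\Omega(n)}.\qedhere
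\]
\end{proof}

\section{Proof of Theorem \ref{thm:walk}}\label{sec:proof}
Throughout this section $U$ and $V$ are fixed as in the theorem.

\emph{Overview:} With perfect comparisons, the pointer would tour the misses of
$U$ from left to right and repair them all in about $2W$ rounds at most. We
allow $4W$ rounds, so a failure takes at least $W$ wrong moves. Each wrong move
forces seven parities to vanish. Thus any given failing sequence of moves has
probability at most about $2^{-7W}$, and there are at most $3^{4W}$ sequences.

\subsection{Correct and Incorrect Guesses}
\begin{lm}\label{lm:greedy}
The string $U$ has at most $d$ misses. For $0\le q\le\ell$, the first position
where $G(U(1,q))$ differs from $U$ is the first miss of $U$ after $q$. If there
is no such miss, the two strings are equal.
\end{lm}
\begin{proof}
Write $V=U(i_1),\dots,U(i_{|V|})$ with $i_1<i_2<\cdots$. We claim that the
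cursor has advanced at least $j$ times once $U(i_j)$ has been read. By
induction it has advanced at least $j-1$ times before that. If it has advanced
exactly $j-1$ times, then it is on $V(j)=U(i_j)$ and advances again. Hence at
most $\ell-|V|\le d$ positions are misses.

After position $q$, and up to and including the next miss, the bits under the
cursor in the scan of $U$ are exactly the bits that $G$ appends to $U(1,q)$.
This proves the remaining claims.
\end{proof}

\subsection{The Search Tree}
A \emph{history} is a sequence of $4W$ moves (up, left or right) that the
pointer makes for at least one seed. The string $Z$ changes only at leaves, by
a rule that does not involve the seed. Therefore \emph{a history alone
determines the pointer and $Z$ in every round}.

A history \emph{fails} if it ends with $Z\ne U$. Once $Z=U$, the guess never
changes, so $Z\ne U$ throughout a failing history. In such a history, the
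\emph{target} $p_t$ is the first position where $Z$ and $U$ differ at the start
of round $t$. A move from an inner vertex in round $t$ is \emph{wrong} if it
does not bring the pointer closer to the leaf $p_t$.

\begin{lm}\label{lm:tour}
In a failing history, $p_1\le p_2\le\dots\le p_{4W}$, and at least $W$ moves
are wrong.
\end{lm}
\begin{proof}
Let $\mu_1<\dots<\mu_k$ be the misses of $U$. By Lemma \ref{lm:greedy},
$1\le k\le d$ and $p_1=\mu_1$. Suppose that the target is $\mu_j$ and the
pointer is at a leaf $q$. If $q<\mu_j$, then $Z$ does not change. If $q>\mu_j$,
then $Z(1,\mu_j)$ does not change. If $q=\mu_j$, then $Z$ becomes
$G(U(1,\mu_j))$. In this last case Lemma \ref{lm:greedy} shows that $j<k$,
since the history fails, and that the new target is $\mu_{j+1}$. So the target
never decreases.

When the pointer is at $v$ and the target is $\mu_j$, define the length of the
remaining tour by
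\[
\Phi=\dist(v,\mu_j)+\sum_{i=j}^{k-1}\dist(\mu_i,\mu_{i+1}),
\]
where $\dist$ is the distance in the tree. A wrong move raises $\Phi$ by at
most $1$. Every other move lowers $\Phi$ by $1$. This is clear at an inner
vertex. From a leaf other than $\mu_j$, moving up is the first step toward
$\mu_j$. From the leaf $\mu_j$, it is the first step toward the new target
$\mu_{j+1}$.

Consider the union of the paths from the root to $\mu_1,\dots,\mu_k$. It has at
most $\min(2^i,d)$ edges at depth $i$. The depths $i\le\log d$ contribute at
most $2d$ edges in total, and there are fewer than $\log\frac nd+2$ other
depths, because the tree has depth at most $\lceil\log n\rceil$. So the union
has at most $d(\log\frac nd+4)\le W$ edges. A depth-first traversal of it
visits $\mu_1,\dots,\mu_k$ in order and uses each edge twice. Hence initially
$\Phi\le2W$.

If $w$ moves are wrong, the final value of $\Phi$ is at most $2W+w-(4W-w)$.
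Since $\Phi\ge0$, we get $w\ge W$.
\end{proof}

\subsection{Fingerprint Collisions}
\begin{lm}\label{lm:hash}
Let $L\subseteq\F[x]$ be a fixed subspace of dimension $m$ whose elements have
degree at most $N=2n$. For a uniform seed,
\[
\Pr\{\lambda\text{ vanishes on }L\}\le2^{-m+O(n/\log n)}.
\]
\end{lm}
\begin{proof}
Let $\tau$ be the largest number of divisors of a nonzero polynomial in
$\F[x]$ of degree at most $N$. Given $f$, let $K_f$ be the number of multiples
of $f$ in $L$. The remainders of $L$ modulo $f$ form a subspace of size
$2^m/K_f$, so $s$ is orthogonal to all of them with probability $K_f/2^m$.
Since $f$ is uniform among $2^m$ polynomials,
\[
\mathbb{E}[K_f]=\sum_{g\in L}\Pr\{f\mid g\}\le1+2^m\cdot\frac{\tau}{2^m}.
\]
The probability in question is thus at most $(1+\tau)2^{-m}$.

To bound $\tau$, let $h=\lfloor\frac12\log N\rfloor$. A nonzero polynomial of
degree at most $N$ has at most $2^{h+1}$ distinct irreducible factors of degree
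at most $h$, each of multiplicity at most $N$. It has at most $N/h$ other
irreducible factors, counted with multiplicity. Hence
$\tau\le(N+1)^{2^{h+1}}2^{N/h}=2^{O(n/\log n)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:walk}]
Fix a failing history. Consider a round $t$ in which it makes a wrong move,
from the vertex $(a,b]$. The prefixes $U(1,e)$ and $Z(1,e)$ are equal exactly
when $e<p_t$. If the nodes compared the prefixes themselves, the pointer would
move left when $p_t\in(a,c]$, right when $p_t\in(c,b]$, and up otherwise. In
each case it would move toward $p_t$.

Equal prefixes have equal fingerprints. So the move can be wrong only if
$p_t\le b$ and the fingerprints agree at the smallest $e\in\{a,c,b\}$ with
$e\ge p_t$. For this $e$, put
\[
\Delta_t=g_{U(1,e)}+g_{Z(1,e)} .
\]
The polynomial $\Delta_t$ is determined by the history, and its lowest term is
$x^{p_t}$. Every seed that produces the history satisfies
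\begin{equation}\label{eq:collide}
\lambda(x^j\Delta_t)=0,\qquad 7(t-1)\le j<7t .
\end{equation}

By Lemma \ref{lm:tour} there are at least $W$ wrong moves. The first $W$ of
them give $7W=m$ polynomials $x^j\Delta_t$ in \eqref{eq:collide}. Their lowest
terms $x^{j+p_t}$ are distinct, because $j$ strictly increases along the list
while $p_t$ does not decrease. These polynomials are therefore linearly
independent. Their degrees are at most $\ell+28W\le2n$. By Lemma
\ref{lm:hash}, the history occurs with probability at most
$2^{-7W+O(n/\log n)}$.

There are at most $3^{4W}=81^W$ histories, so the probability of failure is at
most
\[
\left(\tfrac{81}{128}\right)^{W}2^{O(n/\log n)}.
\]
Since $\frac{81}{128}<2^{-1/2}$ and $W\ge\beta n$, this is at most $2^{-W/2}$
for large $n$.
\end{proof}

\section{Practical Implementation}\label{sec:impl}
We count operations on bits and on indices of $O(\log n)$ bits. Write
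$f=x^m+\sum_{j<m}f_jx^j$ and $r_i=\lambda(x^i)$. Then
$(r_0,\dots,r_{m-1})=s$ and
\[
r_{i+m}=\sum_{j<m}f_jr_{i+j},
\]
so each node can compute $r_0,\dots,r_{2n}$ with a shift register in time
$O(nm)$. A fingerprint bit is the parity $\sum_iu(i)r_{i+j}$, which takes time
$O(n)$. An evaluation of $G$ is one scan and also takes time $O(n)$. The tree
need not be stored, since the endpoints of the vertices on the path from the
root to the pointer suffice. Each of the $4W$ rounds thus takes time $O(n)$,
and the total is $O(nW)=O(n^2\beta\log\frac1\beta)$, as stated in Theorem
\ref{thm:main}.

\section{Conclusions}\label{sec:concl}
Synchronization from deletions reduces to a search for the few mistakes of a
greedy guess, and one walk with constant-length fingerprints carries out the
whole search. This gives the theorem of \cite{YD} with a worst-case bound on
communication and a bound on the error of the entire file.

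The proof uses little of the probabilistic model. Theorem \ref{thm:walk} holds
for every $U$ and every admissible $V$. The protocol therefore fails with
probability at most $2^{-W/2}$ under any pattern of at most $d$ deletions,
however bursty, as long as the first $2m$ bits of $X$ are uniform and
independent of the pattern and the rest of $X$ taken together.

We chose the parameters for simplicity, and our constant is larger than that
of \cite{NTGD}. The protocol also uses $4W$ rounds of interaction, whereas the
sections between pivots in \cite{YD,NTGD} can be processed in parallel. It
would be interesting to find an equally short proof with few rounds, or one
that handles insertions and deletions together.

\end{document}
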